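\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\spz}{sp}
\DeclareMathOperator{\ord}{ord}
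\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Uniform Hilbert Irreducibility Theorem in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(T_1,\ldots,T_n,X)$ be an irreducible polynomial of degree at most $D$ over $\FF_q(u)$. We show that $f(t_1,\ldots,t_n,X)$ is reducible for at most a fraction $D^{O(1)}q^{-\lfloor d/2\rfloor}$ of the $n$-tuples of monic polynomials of degree $d$. The implied constant is absolute, so the bound does not depend on $n$ or on the coefficients of $f$. Separability is not assumed, and the dependence on $q$ and $d$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's irreducibility theorem, an irreducible polynomial $f(T_1,\ldots,T_n,X)$ over a global field, of positive degree in $X$, stays irreducible under many substitutions $T_i\mapsto t_i$. The quantitative problem is to count the substitutions for which it does not. Over $\mathbb Q$, Cohen \cite{Cohen} showed that they form a fraction $O_f(N^{-1/2}\log N)$ of the integer tuples of size at most $N$.

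Let $K=\FF_q(u)$ and let $M_d\subseteq\FF_q[u]$ be the set of monic polynomials of degree $d$. Write $H_f(d)$ for the number of $(t_1,\ldots,t_n)\in M_d^n$ such that $f(t_1,\ldots,t_n,X)$ is irreducible over $K$. Bary-Soroker and Entin \cite{BSE} proved that
\begin{equation}\label{eq:BSE}
\frac{H_f(d)}{q^{dn}}=1+O_{f,q}\big(dq^{-d/2}\big).
\end{equation}
They also gave a version that is uniform over all $f$ of bounded degree with $\deg_u f=O(d)$, at the cost of a factor $q^r$ with $1\le r\le\deg_Xf$.

For $n=1$, Paredes and Sasyk \cite{PS} removed the factor $d$. Their constant depends on $K$, is exponential in $\deg_X f$, and grows like the tenth power of $\deg_u f$. Cluckers, D\`ebes, Hendel, Nguyen and Vermeulen \cite{CDHNV} obtained bounds of a similar shape for several parameters, with logarithmic losses. Over $\mathbb Q$, the question of whether such bounds can be made independent of the coefficients is discussed in \cite{BPW}.

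We remove the factor $d$ for every $n$, remove all dependence of the constant on $q$, $n$ and the coefficients, and at the same time make it polynomial in the degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $K=\FF_q(u)$, let $D\ge2$, and let $f\in K[T_1,\ldots,T_n,X]$ be irreducible, of positive degree in $X$, and of total degree at most $D$ in $T_1,\ldots,T_n,X$. Then for every $d\ge1$,
\begin{equation}\label{eq:main}
0\le 1-\frac{H_f(d)}{q^{dn}}\le D^{c}\,q^{-\lfloor d/2\rfloor}.
\end{equation}
\end{theorem}

The factor $q^{-\lfloor d/2\rfloor}$ is optimal for every $q$ and $d$: the polynomial $X^2-T_1+u^d$ becomes reducible for at least $\frac12q^{\lceil d/2\rceil}$ values of $t_1\in M_d$.

\begin{remark}
Some power of $D$ is needed, since $X^2-\prod_{t\in M_d}(T_1-t)$ shows that $c\ge1/2$. We do not determine the best value of $c$.
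\end{remark}

The main step in the proof is Proposition~\ref{prop:height}. Once we discard the solutions of a differential equation $Q(t,dt/du)=0$ of degree $D^{O(1)}$, all reducible specializations come from a subcover of height at most $D^{O(1)}d$, however large the coefficients of $f$ are. Covers of small height are treated by combining Gallagher's larger sieve \cite{Gallagher} with the Hodge index theorem, applied to each irreducible constituent of the permutation representation. This loses a power of $d$, which matters only for quadratic subcovers. For those we use the determinant method and the large sieve. Inseparable polynomials are handled by Uchida's criterion \cite{Uchida}, as in \cite{BSE}. The larger sieve was applied to Hilbert's theorem by Zywina \cite{Zywina}, and the use of the Hodge index theorem to separate points is in the spirit of Mumford \cite{Mumford}. Other sources are credited where they are used.

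Theorem~\ref{thm:main} also gives a uniform bound for the specializations that change the Galois group; see Corollary~\ref{cor:galois}. The next two consequences rest on the independence of the coefficients.

\begin{corollary}
Let $c$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $q^{\lfloor d/2\rfloor}>D^c$, then every $f$ as in the theorem has an irreducible specialization in $M_d^n$.
\item If $a\in K$ and $b\in K^\times$, then $a+bt$ is a square for $O(q^{\lceil d/2\rceil})$ values of $t\in M_d$, with an absolute implied constant.
\end{enumerate}
\end{corollary}

The first part is immediate, and the second is the case $f=X^2-a-bT$. The second part is the function field analogue of Rudin's conjecture \cite{Rudin} on squares in arithmetic progressions. Over $\mathbb Z$, that conjecture is deduced from the $abc$ conjecture in \cite{Kravatskiy}.

\section{Set-up and preliminaries}

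Let $p$ be the characteristic of $K$, let $R=\FF_q[u]$, and let $k=\overline{\FF}_q$. For $t\in K$ we write $t'=dt/du$. A prime $P$ is a monic irreducible element of $R$, and we put $|P|=q^{\deg P}$ and $\FF_P=R/P$. The number of primes of degree $j$ lies between $(q^j-2q^{j/2})/j$ and $q^j/j$.

Let $R_d$ be the set of polynomials of degree less than $d$. Since $M_d=u^d+R_d$ and the coefficients of $f$ are arbitrary, we may count in $R_d$ instead of $M_d$. The case $d=1$ is trivial, so we assume $d\ge2$ and put $e=d-1$.

All implied constants are absolute, and $x\lesssim y$ means $x\le D^{O(1)}y$. If $\lesssim$ occurs in a hypothesis, the exponents in the conclusion depend on those in the hypothesis.

We use two standard tools. The \emph{Schwartz--Zippel lemma} says that a nonzero polynomial of total degree at most $D$ vanishes on at most a fraction $D/|A|$ of $A^n$, for any finite subset $A$ of a field. The \emph{Noether forms} of Kaltofen \cite[Theorem 7]{Kaltofen} are integer polynomials of degree $O(D^6)$ in the coefficients of a bivariate polynomial of degree at most $D$. Over any field, one of them is nonzero if and only if the polynomial is absolutely irreducible of degree $D$.

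\begin{lemma}\label{lem:ode}
Let $Q\in k(u)[T,S]$ be nonzero of total degree at most $D$. Then $Q(t,t')=0$ for at most $Dq^{\lceil d/2\rceil}$ values of $t\in R_d$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 4.2]{BSE}, we work modulo the square of a prime $P$ of degree $\ell=\lfloor d/2\rfloor$. Let $\alpha\in k$ be a root of $P$. Scale $Q$ so that $Q\in k[u,T,S]$ and $Q(\alpha,T,S)\ne0$. The kernel of the linear map $t\mapsto(t(\alpha),t'(\alpha))$ consists of the multiples of $P^2$, so this map takes $R_d$ onto $\FF_{q^\ell}^2$. Now apply the Schwartz--Zippel lemma to $Q(\alpha,T,S)$.
\end{proof}

Call a subset of $R_d$ \emph{negligible} if its elements satisfy a common equation $Q(t,t')=0$ with $Q\neq0$ and $\deg_{T,S}Q\lesssim1$. A negligible set has $\lesssim q^{\lceil d/2\rceil}$ elements, and a union of $\lesssim1$ negligible sets is negligible.

Let $Z$ be the ruled surface over $\FF_q$ obtained by gluing two copies of $\mathbb A^1\times\mathbb P^1$ by
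\[
\iota:(u,T)\mapsto(1/u,\,T/u^e).
\]
The graphs $T=t$, for $t\in R_d$, are sections in a single divisor class $H$, and they do not meet the section $T=\infty$. Let $E$ be the class of a fibre. Then $H$ is nef, $H+E$ is very ample, and
\[
H^2=e,\qquad H\cdot E=1,\qquad E^2=0,\qquad K_Z=-2H+(e-2)E.
\]
A nonzero section of a class $C$ is a polynomial with $\deg_T\le C\cdot E$ and $\deg_u\le C\cdot H$.

By an \emph{extension} we mean a finite separable field extension $L/K(T)$. Let $\fD_L$ be the discriminant divisor of the normalization of $Z$ in $L$. We define the \emph{height} of $L$ by
\[
h(L)=\fD_L\cdot H,
\]
and we call $L$ \emph{$D$-bounded} if $[L:K(T)]\le D$ and $\fD_L\cdot E\le D$. The number $\fD_L\cdot E$ is the degree of the discriminant on $\mathbb P^1_K$. Hence a separable irreducible $f\in K[T,X]$ of degree at most $D$ defines a $D^{O(1)}$-bounded extension, whatever its coefficients are. A subextension of a $D$-bounded extension is $D$-bounded.

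Let $\widehat L$ be the Galois closure of $L$. The different of a compositum divides the product of the differents, so the different of $\widehat L$ is at most the pullback of $\fD_L$. In particular,
\begin{equation}\label{eq:disc}
\fD_{L_1}\le[L_1:K(T)]\,\fD_L\qquad\text{for }K(T)\subseteq L_1\subseteq\widehat L.
\end{equation}
We view $G=\mathrm{Gal}(\widehat L/K(T))$ as a transitive permutation group of degree $[L:K(T)]$. If the place $T=t$ is unramified in $L$, we call $t$ unramified and write $G_t\le G$ for a decomposition group. Its orbits correspond to the places of $L$ above $t$.

The next lemma passes from the height to an equation. Its use of Frobenius follows Keeler \cite{Keeler}.

\begin{lemma}\label{lem:model}
A $D$-bounded extension $L$ of degree $m$ is generated by a root of a monic $F\in R[T][X]$ of degree $m$ with $\deg_TF\lesssim1$ and $\deg_uF\lesssim h(L)+d$. If $m=2$, we may also require $R[T,X]/(F)$ to be normal.
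\end{lemma}

\begin{proof}
Let $\pi:Y\to Z$ be the normalization of $Z$ in $L$. Then $\cE=\pi_*\cO_Y$ is locally free, $\pi_*\omega_Y=\cE^\vee(K_Z)$, and $\det\cE=\cO(-C)$ with $2C\sim\fD_L$.

Put $A=H+E$ and let $\varphi$ be the $q$-power Frobenius of $Y$. By Serre vanishing, for large $s$ and $i=1,2$ we have
\[
H^i\big(Z,(\pi_*\varphi^s_*\omega_Y)((3-i)A)\big)=H^i\big(Y,\omega_Y(q^s(3-i)\pi^*A)\big)=0.
\]
By Castelnuovo--Mumford regularity, $(\pi_*\varphi^s_*\omega_Y)(3A)$ is globally generated. The Cartier operator $\varphi^s_*\omega_Y\to\omega_Y$ is surjective on the smooth locus. Hence $\cE^\vee(A_1)$ is generated by global sections at the generic point, where $A_1=K_Z+3A=H+dE$.

We thus get an injection $\cE\to\cO(A_1)^m$. Its adjugate gives $m$ sections of $\cE((m-1)A_1+C)$ that form a basis of $L$. Since $m(m-1)<q^{m+1}$, some combination of them with coefficients in $R_{m+1}$ has nonzero discriminant. The coefficients of its minimal polynomial are sections of $j((m-1)A_1+C+mE)$ with $j\le m$, and the degree bounds follow.

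If $m=2$, then $\cE/\cO=\cO(-C)$. Put $C_1=(C\cdot E)H+(C\cdot H)E$. Then $H^1(Z,\cO(C_1))=0$ and $C_1-C\sim e(C\cdot E)E$. Take a section of $\cO(C_1-C)$ with no zeros away from $u=\infty$ and lift it to a section $y$ of $\cE(C_1)$. Then $1,y$ is a basis of $\cE$ over $\mathbb A^2$, and we take for $F$ the minimal polynomial of $y$.
\end{proof}

\section{Extensions of large height}

For a field $\kappa$, let $\hgt$ be the absolute logarithmic height on $\overline{\kappa(u)}$, normalized by $\hgt(u)=1$. For a tuple $\bal$ and a valuation $w$, put $w(\bal)=\min_jw(\alpha_j)$. If $\bal\ne0$ is integral over $\kappa[u]$, we define the degree of its greatest common divisor by
\[
\gd(\bal)=\sum_w n_w\,w(\bal).
\]
Here $w$ runs over the finite places of a finite extension containing $\bal$. Each $w$ extends $\ord_B$ for an irreducible $B\in\kappa[u]$, and the weights $n_w$ are proportional to the local degrees, with $\sum_{w\mid B}n_w=\deg B$.

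Let $\cA$ be the integral closure of $k[u,T,S]$ in $\overline{k(u,T,S)}$. A \emph{specialization at $t$} is a homomorphism of $k[u]$-algebras $\spz:\cA\to\overline K$ with $T\mapsto t$ and $S\mapsto t'$. We compute $\hgt$ and $\gd$ with $\kappa=k(T,S)$ before specializing, and with $\kappa=k$ afterwards.

The first lemma is a form of the quasi-equivalence of heights. We prove it with auxiliary polynomials, in the manner of \cite{Habegger}.

\begin{lemma}\label{lem:spec}
Let $h\ge d$ and $1\le 1/\varepsilon\lesssim1$. Let $\bal\ne0$ be a finite tuple in $\cA$ that lies in a field of degree $\lesssim1$ over $k(u,T,S)$. Suppose that its entries have poles of order $\lesssim1$ above $T=\infty$ and $S=\infty$, and of order $\lesssim h$ above $u=\infty$. Then for $t\in R_d$ outside a negligible set, every specialization at $t$ satisfies $\spz\bal\ne0$ and
\[
|\gd(\spz\bal)-\gd(\bal)|\le\varepsilon h+D^{O(1)}d.
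\]
\end{lemma}

\begin{proof}
We first compare heights. Let $\Phi\in k[u,T,S,W]$ be irreducible, with $\deg_W\Phi=M\ge1$ and $\deg_u\Phi=M\eta$. Suppose that its degree in each of $T,S,W$ is at most $a\lesssim1$, and that $\eta\lesssim h$. A root $\phi$ of $\Phi$ has $\hgt(\phi)=\eta$. We claim that, outside a negligible set, each root $\phi_t$ of $\Phi(u,t,t',W)$ satisfies
\begin{equation}\label{eq:quasi}
|\hgt(\phi_t)-\eta|\le\tfrac12\varepsilon h+D^{O(1)}d.
\end{equation}

We may assume $\phi\ne0$. Take an integer $\ell$ with $2M\le\ell\lesssim1$ and put $s=8a\ell^2$. Let $V(x,y)$ be the image in $k[u,T,S,W]/(\Phi)$ of the polynomials with $\deg_u<x$, $\deg_W<y$ and $\deg_T,\deg_S<s$. Counting multiples of $\Phi$ shows that, for $x\ge M\eta$ and $y\ge M$,
\begin{align*}
\dim V(x,y)&\le xys^2-(x-M\eta)(y-M)(s-a)^2\\
&\le s^2\big(Mx+M\eta(y-M)\big)+2asxy.
\end{align*}
If $x=M\eta$ or $y=M$, the dimension is exactly $xys^2$.

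For $x=\lfloor(\ell+1)\eta\rfloor+1$, it follows that the subspaces $V(x,M)$ and $W^\ell V(x,M)$ of $V(x,\ell+M)$ meet nontrivially. If $\eta>0$ and $x_1=\lfloor(\ell-1)\eta\rfloor$, the same is true of the subspaces $V(M\eta,\ell)$ and $u^{x_1}V(M\eta,\ell)$ of $V(x_1+M\eta,\ell)$. Thus $\phi^\ell$ is a quotient of two elements of $V(x,M)$, and $u^{x_1}$ is a quotient of two elements of $V(M\eta,\ell)$. Taking resultants with $\Phi$, we see that the denominators do not vanish at $(t,t',\phi_t)$ outside a negligible set. Taking heights then gives
\begin{align*}
\ell\hgt(\phi_t)&\le(\ell+1)\eta+2sd+M\hgt(\phi_t),\\
(\ell-1)\eta-1&\le M\eta+2sd+\ell\hgt(\phi_t),
\end{align*}
the second inequality being trivial if $\eta=0$. So $\hgt(\phi_t)=\eta+O(M\eta/\ell+sd)$, and a suitable $\ell\lesssim1$ gives \eqref{eq:quasi}.

We return to $\bal$. Taking the norm of a nonzero entry shows that $\spz\bal\ne0$ outside a negligible set. Only finitely many tuples $\spz\bal$ occur, and $k$ is infinite. We can therefore choose a $k$-linear combination $\alpha$ of the entries with $w(\alpha)=w(\bal)$ at all infinite places, and then another one, $\beta$, with $w(\beta)=w(\bal)$ at all finite zeros of $\alpha$, in such a way that both conditions persist under every specialization with $\spz\bal\neq0$.

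The norms of $\alpha$ and $\spz\alpha$ are nonzero polynomials, and their poles have order $\lesssim h$. So there is an integer $N\lesssim h$ such that neither $u^N\alpha$ nor any $u^N\spz\alpha$ vanishes at an infinite place. Then
\[
\gd(\bal)=\hgt(u^N\alpha)-N-\hgt(\beta/\alpha),
\]
and the same identity holds after specializing. The minimal polynomials of $u^N\alpha$ and $\beta/\alpha$ divide the norms of $W-u^N\alpha$ and $\alpha W-\beta$, so \eqref{eq:quasi} applies to both.
\end{proof}

Now let $L$ be a $D$-bounded extension of degree $m\ge2$ and let $F$ be as in Lemma~\ref{lem:model}. Let $y_1,\ldots,y_m\in\cA$ be its roots. Factor its discriminant in $k[u,T]$ as $\Delta=\prod_iB_i^{\lambda_i}$, up to a constant, with distinct irreducible $B_i$.

The substitution $(u,T,S)\mapsto(u+\xi,T+S\xi,S)$ extends uniquely to a homomorphism
\[
\theta\mapsto\theta(\xi)=\sum_{j\ge0}\partial_j\theta\;\xi^j,\qquad\partial_0\theta=\theta,
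\]
on the separable closure of $k(u,T,S)$. The $y_c(\xi)$ are the roots of $F_\xi=F(u+\xi,T+S\xi,X)$. If $\theta$ is separable over $k(u,T)$, then $\partial_j\theta$ is a polynomial in $S$ whose coefficients are the Hasse derivatives of $\theta$ of order $j$. Its valuation at a place above $B_i$ is the least valuation of these coefficients.

The next lemma measures ramification by a radius of convergence, a point of view familiar from \cite{AS}.

\begin{lemma}\label{lem:local}
For each $i$ there is a rational number $\gamma_i\in[0,\lambda_i]$ such that the following hold for every extension $w$ of $\ord_{B_i}$ to $\overline{k(u,T,S)}$.
\begin{enumerate}
\item We have $w(\partial_jy_c)\ge-j\gamma_i$ for all $j$ and $c$.
\item Either $\gamma_i\ge1+1/m$, or $\gamma_i\le1$ and the inertia groups of $B_i$ in the splitting field of $F$ have order prime to $p$.
\item The multiplicity of $B_i$ in $\fD_L$ is at most $2m\gamma_i$.
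\item If $0\le\mu<\gamma_i$, there are $a\ne b$ with the following property. If $J\ge1$ and $z_1,\ldots,z_m$ satisfy $w\big(\sum_cz_c\partial_j(y_c^\nu)\big)\ge-j\mu$ for $0\le j<J$ and $0\le\nu<m$, then
\[
w(z_a-z_b)\ge J(\gamma_i-\mu)/m-2\lambda_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_0=k(T-Su,S)$ and $\kappa=\overline{\kappa}_0$. The substitution above fixes $\kappa_0$. Since $B_i$ is irreducible, it does not divide $\partial_1B_i=\partial B_i/\partial u+S\,\partial B_i/\partial T$. So $B_i$ is a separable polynomial in $u$ over $\kappa_0$, and it has a root $u_0\in\kappa$ such that $\varpi=u-u_0$ has $w(\varpi)=1$. We work in the completion $\Omega$ of $\overline{k(u,T,S)}$ at $w$, which contains $\kappa((\varpi))$.

Fix a root $y_a$. Write $\kappa((\varpi))(y_a)=\kappa((x_a))$, let $r$ be the degree of this field over $\kappa((\varpi))$, and write $\varpi=g(x_a)$ and $y_a=\theta(x_a)$ with $g,\theta\in\kappa[[x]]$. Index the $r$ conjugates $x_b$ of $x_a$ so that $y_b=\theta(x_b)$. Put
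\[
\rho=\max_{b\ne a}w(x_a-x_b),\qquad \delta=\sum_{b\ne a}w(x_a-x_b),\qquad\gamma=\rho+\delta,
\]
with $\rho=0$ if $r=1$. Here $\delta$ is the valuation of the different. Therefore $\gamma=1$ if $r>1$ and $p\nmid r$, while $\gamma\ge1+1/r$ if $p\mid r$. Also $\gamma\le r\delta\le w(\Delta)=\lambda_i$. Let $\gamma_i$ be the largest value of $\gamma$ over all roots. It does not depend on $w$, since all choices of $w$ are conjugate. The constant extension $\kappa(u)/\kappa_0(u)$ is an unramified extension followed by a purely inseparable one, so it does not change inertia groups. This proves (2).

For $x\in\Omega$ with $w(x)>0$, put $\xi=g(x)-\varpi$. Then $F_\xi(\theta(x))=0$, and Weierstrass preparation gives
\begin{equation}\label{eq:xi}
w(\xi)=\sum_bw(x-x_b).
\end{equation}
So $x\mapsto\xi$ maps the disc $w(x-x_a)>\rho$ isomorphically onto the disc $w(\xi)>\gamma$. On the latter disc, $y_a(\xi)=\theta(x)$ converges and has nonnegative valuation. This gives (1).

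The same argument applies to every $w$-integral element of $k(u,T,y_a)$. Apply it, with $j=1$, to \'etale coordinates $\theta_1,\theta_2$ on the normalized surface at the generic point of the divisor of $w$. The Jacobian $\partial(\theta_1,\theta_2)/\partial(u,T)$ generates the inverse different and has valuation at least $-2\gamma_i$. Summing over the $m$ roots gives (3).

For (4), choose $a$ with $\gamma=\gamma_i$, and $b$ with $w(x_a-x_b)=\rho$. Let $\mathcal T$ be the ring of series $\sum c_j\xi^j\in\Omega[[\xi]]$ with $w(c_j)\ge-j\mu$. Let $\Psi$ be the truncation modulo $\xi^J$ of
\[
\sum_cz_c\frac{F_\xi(X)}{X-y_c(\xi)}.
\]
The coefficients of this polynomial in $X$ are $\mathcal T$-linear combinations of the series $\sum_cz_cy_c(\xi)^\nu$ with $\nu<m$. Hence $\Psi\in\mathcal T[X]$. With $F_\xi'=\partial F_\xi/\partial X$ we have
\[
\Psi(y_c(\xi))\equiv z_cF_\xi'(y_c(\xi))\pmod{\xi^J},
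\]
and in particular $w(z_c)\ge-\lambda_i$. The remainder of $\prod_c(\Psi-z_cF_\xi')$ modulo $F_\xi$ thus has coefficients in $\varpi^{-m\lambda_i}\mathcal T$. These coefficients are divisible by $\xi^J$, because the remainder vanishes modulo $\xi^J$ at $m$ roots that are distinct modulo $\xi$.

Let $U=\{x: w(x-x_a)\ge\rho,\ w(x)=1/r\}$. This is a closed disc or a circle, so the supremum norm on $U$ is multiplicative. On $U$ we have $w(\xi)\ge\gamma_i$ by \eqref{eq:xi}. The function $F'_\xi(\theta(x))$ lies in $\kappa[[x]]$, so its valuation on $U$ is constant, and at most $\lambda_i$. The analytic function $\Phi=(\Psi/F'_\xi)(\theta(x))$ therefore satisfies
\[
w\Big(\prod_c(\Phi-z_c)\Big)\ge J(\gamma_i-\mu)-2m\lambda_i\quad\text{on }U.
\]
By multiplicativity, one factor $\Phi-z_c$ has valuation at least $J(\gamma_i-\mu)/m-2\lambda_i$ on all of $U$. Since $\Phi(x_a)=z_a$ and $\Phi(x_b)=z_b$, we get (4).
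\end{proof}

Put $\mu_i=0$ if $\gamma_i\le1$, and $\mu_i=(1+\gamma_i)/2$ otherwise. By part (2),
\begin{equation}\label{eq:gap}
\gamma_i-\mu_i\ge\gamma_i/(4m).
\end{equation}
For a factor of $F(t,X)$, the tangent direction $S=t'$ allows us to replace $\gamma_i$ by $\mu_i$, up to an error supported at the multiple zeros of $\prod_iB_i(t)$.

\begin{lemma}\label{lem:tangent}
Let $\spz$ be a specialization at $t$, where $\Delta(t)\ne0$, extended to $\cA[1/\Delta]$. Suppose that $\prod_{c\in I}(X-\spz y_c)\in k(u)[X]$, and let $\phi=\sum_{c\in I}y_c^\nu$. For a finite place $v$ of $k(u)$ put $b_i=v(B_i(t))$ and $\epsilon_v=\max(0,\sum_ib_i-1)$. Then $\spz\partial_j\phi\in k(u)$ and
\[
v(\spz\partial_j\phi)\ge-j\Big(\sum_i\mu_ib_i+\epsilon_v\Big).
\]
\end{lemma}

\begin{proof}
By Hensel's lemma, the given factor lifts uniquely to a factor of $F(t+\tau,X)$ over $k(u)[[\tau]]$. Let $\sum_l\phi_l(u)\tau^l$ be the $\nu$-th power sum of its roots. Then $\phi_l=\spz\psi_l$, where $\psi_l$ is the $l$-th Hasse derivative of $\phi$ in $T$. By Lemma~\ref{lem:local}(1), the element $\psi_l\prod_iB_i^{l\gamma_i}$ has no poles in codimension one over $\mathbb A^2$, so it is integral over $k[u,T]$. Hence
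\[
v(\phi_l)\ge-l\gamma,\qquad\text{where }\gamma=\sum_i\gamma_ib_i.
\]
Uniqueness in Hensel's lemma also gives
\begin{equation}\label{eq:chain}
\sum_j(\spz\partial_j\phi)\xi^j=\sum_l\phi_l(u+\xi)\big(t+t'\xi-t(u+\xi)\big)^l.
\end{equation}
The last bracket lies in $\xi^2k[u,\xi]$, and a Hasse derivative of order $s$ lowers $v$ by at most $s$. Therefore
\[
v(\spz\partial_j\phi)\ge-j\max(1,\gamma/2).
\]
This suffices if $\sum b_i\ge2$, because then $\epsilon_v\ge\max(1,\frac12\sum b_i)$ and $\gamma_i/2\le\mu_i+\frac12$. It also suffices if $\sum b_i=1$ and $\gamma>1$.

In the remaining cases we show that all $\phi_l$ are $v$-integral, and then so are the coefficients of \eqref{eq:chain}. If $\sum b_i=0$, this has been shown. Suppose that $b_i=1$ and $\gamma_i\le1$ for one index $i$, and that all the other $b$'s vanish. Then $B_i$ and $\tau=T-t$ are local parameters at the point of the graph of $t$ above $v$. By Lemma~\ref{lem:local}(2) and Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the roots of $F$ lie in $k[[B_i^{1/N},\tau]]$ for some $N$ prime to $p$. Reduction modulo $\tau$ is injective on the roots and commutes with the action of the $N$-th roots of unity. So each factor of $F(t,X)$ over $k[[B_i]]$ lifts to a factor of $F$ over $k[[B_i,\tau]]$, as required.
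\end{proof}

\begin{proposition}\label{prop:height}
Every $D$-bounded extension $L$ has a subextension $L_0$ with $h(L_0)\lesssim d$ and the following property. Outside a negligible set, each $t\in R_d$ is unramified in $L$, and $L$ and $L_0$ have the same number of places above $t$.
\end{proposition}

\begin{proof}
Suppose that $h=h(L)>D^{c_0}d$, where $c_0$ is a large absolute constant. We find a proper subextension with the stated property. Repeating this at most $\log_2D$ times proves the proposition.

The involution $\iota$ of $Z$ preserves $H$, the set $R_d$ and the class of negligible sets, and it exchanges the fibres $u=0$ and $u=\infty$. So we may assume that $u=\infty$ has multiplicity at most $h/2$ in $\fD_L$. The curve $B_i=0$ has intersection number at most $\deg_uB_i+e\deg_TB_i$ with $H$. By Lemma~\ref{lem:local}(3),
\begin{equation}\label{eq:mass}
2m\sum_i\gamma_i\deg_uB_i\ge h/2-De\ge h/4.
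\end{equation}

Let $J\lesssim1$ be a positive integer, to be chosen below. Consider the matrix with rows
\[
\mathbf r_{j,\nu}=\prod_iB_i^{\lceil j\mu_i\rceil}\cdot\big(\partial_j(y_1^\nu),\ldots,\partial_j(y_m^\nu)\big),\qquad0\le j<J,\quad0\le\nu<m.
\]
The rows with $j=0$ form a Vandermonde matrix, so the rank is $m$. Let $\bbe$ be the tuple of its $m\times m$ minors. For $a\ne b$, append the row of the linear form $z_a-z_b$, and let $\bal_{ab}$ be the tuple of $m\times m$ minors that use this row. For every valuation $w$,
\begin{equation}\label{eq:cramer}
w(\bal_{ab})-w(\bbe)=\min\big\{w(z_a-z_b):\ w(\mathbf r_{j,\nu}\cdot z)\ge0\text{ for all }j,\nu\big\}.
\end{equation}
To see this, change coordinates so that the rows span the standard lattice. The same formula holds after any specialization with $\Delta(t)\ne0$.

Multiply both tuples by $\Delta^{2Jm}$, which does not affect \eqref{eq:cramer}. They then satisfy the hypotheses of Lemma~\ref{lem:spec}. Indeed, solving $F_\xi(y_c(\xi))=0$ recursively shows that $F_X(y_c)^{2j}\partial_jy_c$ is a polynomial in $u,T,S,y_c$ whose degree is $\lesssim(j+1)h$ in $u$ and $\lesssim j+1$ in the other variables. Moreover the Galois group permutes the columns, so the minors lie in $k(u,T,S,y_a,y_b,\sqrt\Delta)$, a field of degree at most $2m^2$.

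Put
\[
\Gamma_{ab}=\gd(\bal_{ab})-\gd(\bal_{ab},\bbe)=\sum_wn_w\max\big(0,w(\bal_{ab})-w(\bbe)\big).
\]
Let $w$ lie above a $B_i$ with $\gamma_i>0$. If $z$ satisfies the constraints in \eqref{eq:cramer}, then $B_iz$ satisfies the hypothesis of Lemma~\ref{lem:local}(4) with $\mu=\mu_i$. By \eqref{eq:gap}, some pair $a\ne b$ therefore has
\[
w(\bal_{ab})-w(\bbe)\ge\frac{J\gamma_i}{4m^2}-3\lambda_i.
\]
Summing over $w$ and using \eqref{eq:mass}, we get
\[
\sum_{a\ne b}\Gamma_{ab}\ge\frac{Jh}{32m^3}-3\deg_u\Delta.
\]
As $\deg_u\Delta\lesssim h$, we can choose $J\lesssim1$, independently of $c_0$, so that the right side is at least $m^2h$. Fix a pair with $\Gamma_{ab}\ge h$.

Let $B=\prod_iB_i$. It is coprime to $\partial_1B$, and $\spz\partial_1B=B(t)'$. Let $\Gamma_{ab}^{\spz}$ be defined like $\Gamma_{ab}$ from the specialized tuples. By Lemma~\ref{lem:spec}, outside a negligible set we have $\Delta(t)\ne0$ and, for every specialization at $t$,
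\begin{equation}\label{eq:two}
\Gamma_{ab}^{\spz}\ge\frac h2-D^{O(1)}d,\qquad\sum_v\epsilon_v\le\gd\big(B(t),B(t)'\big)\le\frac h{4J}+D^{O(1)}d.
\end{equation}
Suppose that $\spz y_a$ and $\spz y_b$ are not conjugate over $K$. Then Lemma~\ref{lem:tangent} applies to a set $I$ with $a\in I$ and $b\notin I$, and gives $v(\spz\mathbf r_{j,\nu}\cdot1_I)\ge-J\epsilon_v$ for every row. By \eqref{eq:cramer}, $\Gamma_{ab}^{\spz}\le J\sum_v\epsilon_v$. This contradicts \eqref{eq:two} if $c_0$ is large.

Every $R$-homomorphism $R[T,y_1,\ldots,y_m]\to\overline K$ with $T\mapsto t$ is the restriction of a specialization, up to an automorphism of $\overline K/K$. So each of them takes $y_a$ and $y_b$ to conjugates over $K$. Composing with $g\in G$, we see that $ga$ and $gb$ lie in the same $G_t$-orbit for every $g\in G$. The pairs $(ga,gb)$ generate a $G$-invariant equivalence relation whose classes have more than one element, and every $G_t$-orbit is a union of classes. The action of $G$ on the classes defines the required proper subextension.
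\end{proof}

\section{Extensions of small height}

We begin with a bound that loses a power of $d$.

\begin{proposition}\label{prop:hodge}
Let $L$ be a $D$-bounded extension of degree $m\ge2$ with $h(L)\le Dd$. Among the unramified $t\in R_d$:
\begin{enumerate}
\item at most $(Dd)^{O(1)}q^{\lceil d/2\rceil}$ have $G_t$ intransitive;
\item at most $(Dd)^{O(1)}q^{\lceil d/m\rceil}$ have $G_t$ fixing a point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma~\ref{lem:model}, let $\Delta$ be its discriminant, and discard the $\lesssim1$ values of $t$ with $\Delta(t)=0$. Put $h=h(L)$ and $B=(Dd)^{c_1}$ with $c_1$ large. Let $G_{\geom}$ be the Galois group of $F$ over $\overline K(T)$. Since $t$ is $K$-rational, $G=G_tG_{\geom}$.

We treat both parts together, using a unitary representation $V$ of $G$, of dimension $r$ and character $\chi$.

In (1), $G_t$ fixes a unit vector $v_t$ in a nontrivial irreducible constituent $V$ of $\CC^m$. At the cost of a factor $m$, we may fix $V$. It has no $G_{\geom}$-invariants, because $G=G_tG_{\geom}$. Put $\nu=2$ and $\rho(g)=\frac12(r+\operatorname{Re}\chi(g))$, and note that $\dim V^g\le\rho(g)$.

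In (2), take $V=\CC^m$ and let $v_t$ be a standard basis vector fixed by $G_t$. If such a $t$ exists, then $G_{\geom}$ is transitive. Put $\nu=m$ and $\rho=\chi$.

In either case, let $\Sigma$ be the set of $t$ under consideration, and suppose that $N=|\Sigma|>0$.

\emph{Step 1: good primes.} Call $P$ good if $P\nmid\Delta$ and the irreducible factors of $F$ over $\overline K$, taken monic in $X$, stay absolutely irreducible modulo the primes above $P$. These factors are conjugate. The coefficients of each are integral over $R$, lie in a field of degree at most $m$, and have poles of order at most $\deg_uF$ at infinity, by Gauss's lemma. Taking the norm of a nonzero Noether form, we find that the bad primes have total degree $\lesssim d$.

Let $P$ be good, and let $x$ run over the points of $\FF_P$ with $\Delta(x)\ne0$. The geometric monodromy group modulo $P$ has the same orbits on the roots as $G_{\geom}$, and hence the same invariants in $V$. The sheaf attached to $V$ is a direct summand of the direct image of the constant sheaf on the curve $\{F=0,\ \Delta\ne0\}$ over $\FF_P$. The Betti numbers of this curve are $\lesssim1$. So the trace formula and Weil's theorem give
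\begin{equation}\label{eq:weil}
\sum_x\rho(\Fr_x)\le\frac r\nu\big(|P|+B|P|^{1/2}\big).
\end{equation}
Let $\theta_P$ be the proportion of $t\in\Sigma$ with $P\mid\Delta(t)$ if $P$ is good, and let $\theta_P=1$ otherwise. Then $\sum_P\theta_P\deg P\le B$.

\emph{Step 2: an upper bound.} Let $Y$ be the minimal resolution of the normalization of $Z$ in $\widehat L$, with its map $\pi:Y\to Z$. We take intersection numbers over $\FF_q$. For $t\in\Sigma$, the curves on $Y$ that map onto the graph of $t$ are the $g\sigma_t$ with $g\in G/G_t$, where $\sigma_t$ has stabilizer $G_t$. Each has degree $|G_t|$ over the graph. To $\sigma=g\sigma_t$ we attach the orthogonal projection $\Pi_\sigma$ of $V$ onto $\CC gv_t$. By Schur's lemma in case (1), and by transitivity in case (2),
\[
\sum_{\sigma\text{ above }t}\frac{|G_t|}{|G|}\,\Pi_\sigma=\frac1r\,\mathrm{Id}.
\]
Summing over all curves above $\Sigma$, put
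\[
\mathcal I=\frac1{|G|}\sum_{\sigma,\sigma'}(\sigma\cdot\sigma')\tr(\Pi_\sigma\Pi_{\sigma'}).
\]
The classes $\sigma-\frac{|G_t|}{|G|}\pi^*H$ are orthogonal to $\pi^*H$, and $(\pi^*H)^2=e|G|>0$. By the Hodge index theorem, applied over the constant field of $Y$, their intersection matrix is negative semidefinite. The matrix $(\tr(\Pi_\sigma\Pi_{\sigma'}))$ is positive semidefinite. Hence
\begin{equation}\label{eq:upper}
\mathcal I\le e\,\tr\big((N\,\mathrm{Id}/r)^2\big)=eN^2/r.
\end{equation}

\emph{Step 3: a lower bound.} The ramification divisor $K_Y-\pi^*K_Z$ is at most $\pi^*\fD_L$. Along the curves not contracted by $\pi$, this is the bound for the different that precedes \eqref{eq:disc}. Along the contracted curves it then follows from the negativity lemma \cite[Lemmas 3.39 and 3.41]{KM}, since $K_Y$ has nonnegative degree on them. By adjunction,
\[
\sigma^2\ge-2|G_t|-K_Y\cdot\sigma\ge-|G_t|\big(2+(K_Z+\fD_L)\cdot H\big)\ge-h|G_t|.
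\]
So the terms with $\sigma=\sigma'$ contribute at least $-hN$ to $\mathcal I$. The other terms are sums of nonnegative local contributions, as $\tr(\Pi_\sigma\Pi_{\sigma'})\ge0$.

Let $P$ and $x$ be as in Step 1. The cover is \'etale above the closed point $(P,x)$ of $Z$. Choose a point $y$ above it. Each of the $N_x$ elements $t\in\Sigma$ with $t\equiv x\pmod P$ has exactly one curve $\sigma$ through $y$, and the Frobenius element at $y$ fixes this curve. Let $\Lambda_x$ be the sum of the corresponding $\Pi_\sigma$. It has trace $N_x$ and rank at most $\rho(\Fr_x)$. The points above $(P,x)$ are conjugate under $G$ and have total degree $|G|\deg P$. They therefore contribute at least $(\tr\Lambda_x^2-N_x)\deg P$ to $\mathcal I$. By Cauchy--Schwarz and \eqref{eq:weil},
\[
\sum_x\tr\Lambda_x^2\ge\frac{\nu N^2}{r|P|}\max\big(0,\,1-2\theta_P-B|P|^{-1/2}\big).
\]

\emph{Step 4: conclusion.} Sum over the primes of degree at most $z$ and compare with \eqref{eq:upper}. This gives
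\[
\nu(z-\mathcal L)\le e+\frac{r(h+2q^z)}N,\qquad\text{where }\mathcal L=\sum_{j\ge1}\min\big(1,5Bq^{-j/2}\big).
\]
If $q\ge(20B\nu)^2$, then $\nu\mathcal L\le\frac12$, and we take $z=\lceil d/\nu\rceil$. Otherwise we take $z=\lceil d/\nu\rceil+\lceil\mathcal L\rceil$. In that case $q^{\lceil\mathcal L\rceil}\le B^{O(1)}$, because $\mathcal L\le2\log_q(5B)+4$. In both cases the left side is at least $e+\frac12$, so
\[
N\le2r(h+2q^z)\le B^{O(1)}q^{\lceil d/\nu\rceil}.\qedhere
\]
\end{proof}

For quadratic extensions we remove the power of $d$. The proof uses the determinant method of Bombieri--Pila, Heath-Brown and Salberger \cite{BP,HB,Salberger}. As in the work of Walsh \cite{Walsh}, though by a different mechanism, a compensating gain offsets the loss at primes of bad reduction.

\begin{proposition}\label{prop:quad}
Let $L$ be a $D$-bounded quadratic extension with $h(L)\le Dd$. The number $N$ of $t\in R_d$ that split in $L$ satisfies $N\lesssim q^{\lceil d/2\rceil}$.
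\end{proposition}

\begin{proof}
Let $c_2$ be a large absolute constant. We may assume $N\ge D^{c_2}q^{d/2}$ and, by Proposition~\ref{prop:hodge}, $d\ge D^{c_2}$. Take $F$ as in Lemma~\ref{lem:model} with $R[T,X]/(F)$ normal, and let $\Delta$ be its discriminant. Choose a positive integer $a\lesssim1$ with $\deg_TF\le a$ and $\deg_uF\le ad$. For each split $t$ choose $y_t\in R$ with $F(t,y_t)=0$. Since split $t$ exist, $F$ is absolutely irreducible.

\emph{Step 1: local conditions.} Call $P$ \emph{ramified} if $P\mid\Delta$. Call it \emph{bad} if $P\nmid\Delta$ and $F$ is reducible over $\FF_P$, and \emph{ordinary} otherwise. There are finitely many bad primes. Below, $A\lesssim1$ is a sufficiently large integer with $A\ge4(a+1)^2$, chosen independently of $c_2$.

If $P$ is ordinary, the split $t$ lie in at most $\frac12|P|+A|P|^{1/2}$ classes modulo $P$, by Weil's bound.

Let $P$ be ramified. Then $y_t$ is a double root modulo $P$, so it is determined modulo $P$ by $t\bmod P$. Differentiating $F(t,y_t)=0$ gives
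\[
F_u(t,y_t)+t'F_T(t,y_t)\equiv0\pmod P.
\]
Either this determines $t'\bmod P$, and hence $t\bmod P^2$, from $t\bmod P$, or $(t,y_t)$ reduces to a singular point of the surface $F=0$. By normality and B\'ezout's theorem, the second alternative occurs for at most $A$ classes modulo $P$. We call these classes singular. The split $t$ outside them lie in at most $|P|$ classes modulo $P^2$.

Given a set $\Sigma$ of split $t$, let $\theta_P$ be the proportion of $\Sigma$ in the singular classes, with $\theta_P=0$ for unramified $P$. Put
\[
c_P=|\Sigma|^{-2}\sum_{i=1}^2\#\{(t_1,t_2)\in\Sigma^2:t_1\equiv t_2\bmod P^i\}.
\]
For ramified $P$, Cauchy--Schwarz gives $c_P\ge\theta_P^2/A+2(1-\theta_P)^2/|P|$. Together with the count of classes for ordinary $P$, this yields
\begin{equation}\label{eq:collision}
c_P\ge\frac2{|P|}+\frac{\theta_P^2}{2A}-\frac{8A}{|P|^{3/2}}\qquad\text{if $P$ is not bad.}
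\end{equation}

\emph{Step 2: a determinant.} Put $z=\lfloor d/2\rfloor-3A$, so that $z\ge d/4$ and $q^z\ge d$. Let $\cP$ be a set of at most $3A$ bad primes. For $P\in\cP$ write $F\equiv(X-s_1)(X-s_2)\pmod P$, with $s_1,s_2\in R[T]$ of degree at most $a$. We can label the factors so that $N_1\ge2^{-|\cP|}N$ of the split $t$ satisfy $y_t\equiv s_1(t)\pmod P$ for all $P\in\cP$. Note that $N_1\ge D^{c_2}q^z$.

Put $s=\lfloor(N_1-a)/2\rfloor$. A nonzero $K$-linear combination of the monomials $T^i,T^iX$ with $i<s$ has nonzero norm of degree less than $N_1$. So among these $N_1$ values there is a set $\Sigma$ of size $2s\ge N_1/2$ with
\[
W=\det\big(t^i,\ t^iy_t\big)_{t\in\Sigma,\ 0\le i<s}\ne0.
\]
We have $\deg W\le s^2e+2sad\le s^2d$.

Each term of the Laplace expansion of $W$ along its first $s$ columns is divisible by the product of the Vandermonde determinants of two complementary halves of $\Sigma$. A residue class containing $x$ elements of $\Sigma$ contains at least $x^2/4-x/2$ pairs that lie in the same half. Hence
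\[
\ord_PW\ge s^2c_P-2s\qquad\text{for every }P.
\]

For $P\in\cP$, consider the remainders modulo $F$ of $T^j(X-s_1)^j$, for $1\le j<s/(a+1)$. They have degree less than $s$ in $T$. Modulo $P$ they equal $T^j(s_2-s_1)^{j-1}(X-s_1)$, so they are linearly independent over $\FF_P$. They thus form part of a basis of the span of our monomials over the local ring of $P$. The values of the $j$-th one on $\Sigma$ are divisible by $P^j$. Hence $\ord_PW\ge s^2/A$.

We sum these bounds over $\cP$ and over the primes of degree at most $z$ that are not bad. Using \eqref{eq:collision} and $\sum_{\deg P\le z}2\deg P/|P|\ge d-O(A)$, we get
\begin{equation}\label{eq:det}
\sum_{P\in\cP}\frac{\deg P}A+\sum_{\deg P\le z}\frac{\theta_P^2\deg P}{2A}\le\sum_{P\text{ bad}}\frac{2\deg P}{|P|}+O(A).
\end{equation}

First let $\cP$ consist of $3A$ bad primes of largest degree, or of all of them if there are fewer. Let $\ell$ be the largest degree of a remaining bad prime, with $\ell=0$ if there is none. The left side of \eqref{eq:det} is at least $3\ell$, and the right side is at most $2\ell+O(A)$. So the right side is $O(A)$, and every bad prime has degree $O(A^2)$.

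Now let $\cP$ be empty. We obtain a set $\Sigma$, fixed from here on, with
\begin{equation}\label{eq:theta}
|\Sigma|\ge N/2,\qquad\sum_{\deg P\le z}\theta_P^2=O(A^2).
\end{equation}

\emph{Step 3: the large sieve.} Let $\ell_0$ be a large constant multiple of $A^2$. We use only primes of degree greater than $\ell_0$, and none of these is bad. Put $\widetilde P=P$ if $P$ is ordinary, and $\widetilde P=P^2$ if $P$ is ramified. Let $\psi_P$ be the function on $R/\widetilde P$ that is $0$ on the singular classes, is $1$ on the other classes met by $\Sigma$, is constant on the rest, and has mean zero. By Step 1, its mean square is at most $1/(|\widetilde P|\,\omega_P)$, where
\[
\omega_P=\big(1-4A|P|^{-1/2}\big)/|P|.
\]
Define $\widetilde M$, $\psi_M$ and $\omega_M$ multiplicatively for squarefree $M$.

The functions $\psi_M$ with $\deg\widetilde M=\lfloor d/2\rfloor$ are pairwise orthogonal on $R_d$, because $R_d$ is equidistributed modulo every polynomial of degree at most $d$. Let $\mathcal M$ be the set of those $M$ that also satisfy $\sum_{P\mid M}\theta_P\le\frac12$. For $M\in\mathcal M$, the mean of $\psi_M$ on $\Sigma$ is at least $\frac12$. Bessel's inequality for the indicator function of $\Sigma$ gives
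\begin{equation}\label{eq:bessel}
|\Sigma|\sum_{M\in\mathcal M}\omega_M\le4q^{\lceil d/2\rceil}.
\end{equation}

Let $M_1$ run over the squarefree products of primes with $\ell_0<\deg P\le d/100$. Then $\sum\omega_{M_1}=\prod(1+\omega_P)\gg d/\ell_0$. Choose $M_1$ at random with probability proportional to $\omega_{M_1}$. Each $P$ divides it with probability at most $1/|P|$. So the expected value of $\deg\widetilde M_1$ is at most $d/50$. By \eqref{eq:theta} and Cauchy--Schwarz, the expected value of $\sum_{P\mid M_1}\theta_P$ is $O(Aq^{-\ell_0/2})$, which is at most $\frac18$. By Markov's inequality, with probability at least $\frac12$ we have
\[
\deg\widetilde M_1\le d/4\qquad\text{and}\qquad\sum_{P\mid M_1}\theta_P\le\tfrac12.
\]
For such an $M_1$, we have $M_1P_0\in\mathcal M$ for every ordinary prime $P_0$ of degree $\lfloor d/2\rfloor-\deg\widetilde M_1\ge d/5$. At most $10a$ primes of this degree are ramified, so $\sum\omega_{P_0}\gg1/d$. Different pairs $(M_1,P_0)$ have different products. Hence $\sum_{M\in\mathcal M}\omega_M\gg1/\ell_0$, and \eqref{eq:bessel} gives $N\ll\ell_0q^{\lceil d/2\rceil}$.
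\end{proof}

\section{Separable polynomials}

We write $\bfT=(T_1,\ldots,T_n)$ and $\bft=(t_1,\ldots,t_n)$. Suppose that $f$ has degree $m$ and leading coefficient $b(\bfT)$ in $X$. Then $b^{m-1}f(\bfT,X/b)$ is monic in $X$ and has total degree at most $D^2$. Where $b(\bft)\ne0$, its specialization factors in the same way as that of $f$, and $b(\bft)=0$ on at most a fraction $Dq^{-d}$ of $R_d^n$. In all the remaining proofs we may therefore assume that $f$ is monic in $X$.

\begin{proposition}\label{prop:one}
Let $f\in K[T,X]$ be irreducible of degree at most $D$, and separable of positive degree in $X$. Then $f(t,X)$ is irreducible for all but $\lesssim q^{\lceil d/2\rceil}$ values of $t\in R_d$.
\end{proposition}

\begin{proof}
Outside the zeros of the discriminant, the irreducible factors of $f(t,X)$ correspond to the places above $t$ in the extension defined by $f$. Apply Proposition~\ref{prop:height} and Lemma~\ref{lem:ode}, and replace $D$ by a fixed power of itself. It remains to count the unramified $t$ with $G_t$ intransitive, for a $D$-bounded extension $L$ of degree $m\ge2$ with $h(L)\le Dd$.

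Let $C$ be a large absolute constant. If $d\le CD$, then Proposition~\ref{prop:hodge}(1) gives the result. Assume that $d>CD$. An intransitive $G_t$ lies in the stabilizer $G_I$ of a nonempty proper subset $I\subset\{1,\ldots,m\}$. So $t$ has a place of degree one above it in the fixed field $L_I$ of $G_I$. This field has degree between $2$ and $2^D$. By \eqref{eq:disc}, it is $2^DD$-bounded and has height at most $2^DDd$.

By Proposition~\ref{prop:hodge}(2), the fields $L_I$ of degree at least $3$ together account for at most
\[
2^D(2^DDd)^{O(1)}q^{\lceil d/3\rceil}\le q^{\lceil d/2\rceil}
\]
values of $t$, the inequality holding because $d>CD$.

If $[G:G_I]=2$ and $g\notin G_I$, then $1_I-1_{gI}$ spans a subrepresentation of $\CC^m$ with kernel $G_I$. So at most $m$ distinct fields $L_I$ are quadratic, and Proposition~\ref{prop:quad} applies to each of them.
\end{proof}

\begin{theorem}\label{thm:sep}
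Theorem~\ref{thm:main} holds when $f$ is separable in $X$.
\end{theorem}

\begin{proof}
Let $f_1$ be an absolutely irreducible factor of $f$, monic in $X$. Then $f$ is the product of the distinct conjugates of $f_1$. Let $\mathbf A,\mathbf C$ be $n$-tuples of variables. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, applied repeatedly, the preimage of a generic line under a dominant map from a geometrically irreducible variety to $\mathbb A^n$ is geometrically irreducible. Hence the separable polynomial $f_1(\mathbf A+\mathbf CT,X)$ is absolutely irreducible over $\overline K(\mathbf A,\mathbf C)$.

Let $Q(\mathbf A,\mathbf C)$ be the product of a nonzero Noether form of this polynomial and the discriminant of $f(\mathbf A,X)$. Then $\deg Q\lesssim1$. Suppose that $\mathbf a,\mathbf c\in K^n$ and $Q(\mathbf a,\mathbf c)\ne0$. The conjugates of $f_1$ then restrict to distinct absolutely irreducible polynomials on the line $\mathbf a+\mathbf cT$. So $f(\mathbf a+\mathbf cT,X)$ is separable and irreducible over $K$.

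Let $j\ge0$ be minimal with $q^{j+1}>\deg Q$, so that $q^j\lesssim1$. Choose $\mathbf c\in R_{j+1}^n$ with $Q(\mathbf A,\mathbf c)\ne0$. If $d-j<2$, then $q^{\lfloor d/2\rfloor}\le q^j$ and there is nothing to prove. Otherwise, choose $\mathbf a\in R_d^n$ and $t\in R_{d-j}$ uniformly and independently. Then $\mathbf a+\mathbf ct$ is uniformly distributed in $R_d^n$. By the Schwartz--Zippel lemma and Proposition~\ref{prop:one}, the probability that $f(\mathbf a+\mathbf ct,X)$ is reducible is
\[
\lesssim q^{-d}+q^{-\lfloor(d-j)/2\rfloor}\lesssim q^{-\lfloor d/2\rfloor}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:galois}
Let $f\in K[\bfT,X]$ be separable in $X$ and of degree at most $D$, with Galois group $G$ over $K(\bfT)$. For all but a fraction $(D|G|)^{O(1)}q^{-\lfloor d/2\rfloor}$ of the $\bft\in M_d^n$, the polynomial $f(\bft,X)$ is separable with Galois group $G$ over $K$.
\end{corollary}

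\begin{proof}
Some $K$-linear combination of the roots generates the splitting field. Its minimal polynomial $g\in K[\bfT][X]$ has total degree $\lesssim|G|$. Suppose that $f(\bft,X)$ has nonzero discriminant and $g(\bft,X)$ is irreducible. Then the Galois group of $f(\bft,X)$ is a subgroup of $G$ of order at least $|G|$. Now apply the Schwartz--Zippel lemma to the discriminant and Theorem~\ref{thm:sep} to $g$.
\end{proof}

\section{Inseparable polynomials}

We follow the reduction in \cite[\S4]{BSE}, which rests on the next criterion \cite[Lemma 12.4.1]{FJ}.

\begin{lemma}\label{lem:uchida}
If $g\in K[X]$ is monic and irreducible and does not lie in $K^p[X]$, then $g(X^{p^\alpha})$ is irreducible for every $\alpha\ge1$.
\end{lemma}

It remains to count $p$-th power values uniformly in the coefficients.

\begin{lemma}\label{lem:power}
Let $\phi\in K[\bfT]$ have degree at most $D$, and suppose that it is not a $p$-th power. Then $\phi(\bft)\in K^p$ for at most a fraction $2Dq^{-\lfloor d/2\rfloor}$ of the $\bft\in R_d^n$.
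\end{lemma}

\begin{proof}
One of the partial derivatives $\phi_u,\phi_{T_1},\ldots,\phi_{T_n}$ is nonzero. If $\phi(\bft)\in K^p$, then
\begin{equation}\label{eq:der}
\phi_u(\bft)+\sum_it_i'\,\phi_{T_i}(\bft)=0.
\end{equation}
If all the $\phi_{T_i}$ vanish, we apply the Schwartz--Zippel lemma to $\phi_u$. Otherwise, say $\phi_{T_1}\ne0$. For all but a fraction $Dq^{-d}$ of the tuples $(t_2,\ldots,t_n)$ we have $\phi_{T_1}(T,t_2,\ldots,t_n)\ne0$. For these tuples, \eqref{eq:der} is a nontrivial equation of degree at most $D$ in $(t_1,t_1')$, and Lemma~\ref{lem:ode} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sep}, we may assume that $f$ is monic and inseparable in $X$. Write $f=g(\bfT,X^{p^\alpha})$, where $\alpha\ge1$ and $g$ is irreducible and separable in $X$. As $f$ is not a $p$-th power, some coefficient $\phi\in K[\bfT]$ of $g$ is not a $p$-th power. By Theorem~\ref{thm:sep} and Lemma~\ref{lem:power}, for all but a fraction $\lesssim q^{-\lfloor d/2\rfloor}$ of the $\bft\in R_d^n$, the polynomial $g(\bft,X)$ is irreducible and $\phi(\bft)\notin K^p$. For these $\bft$, Lemma~\ref{lem:uchida} shows that $f(\bft,X)$ is irreducible.
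\end{proof}

\end{document}
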